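\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Sharp threshold for reconstructing adversarially placed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adversary sees the random graph $G(n,c/n)$, places its vertices at distinct points of the real line, and reveals the lengths of the edges. For which $c$ must these lengths determine a linearly large set of points up to isometry? We show that the threshold is the $2$-orientability threshold $c_2\approx3.588$. This answers a question of Zakharov, which is a variant of a problem of Montgomery, Nenadov, Portier and Szab\'o.

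We also treat higher dimensions. If the adversary chooses points of $\R^d$ in general position with respect to hyperplanes and quadrics, then a linearly large set is reconstructible once $c$ exceeds the $2d$-orientability threshold $c_{2d}\leq4d$. This is asymptotically sharp. For large $d$ and $c\leq(4-\eps)d$, the adversary can ensure that no unrevealed distance is determined. For large $d$ and $c>c_{2d}$, one subgraph on at least $(1-\eps)n$ vertices is globally rigid in every placement in general position.
\end{abstract}

\section{Introduction}

Let $\G$ be a graph on $V=[n]$, whose edges are the pairs at known distance, and let $f:V\to\R^d$ be a \emph{placement} of its vertices. A map $g:V\to\R^d$ is \emph{equivalent} to $f$ if $|g(u)-g(v)|=|f(u)-f(v)|$ for every edge $uv$. A set $U\subseteq V$ is \emph{congruent} for $(f,g)$ if this equality holds for all $u,v\in U$. It is \emph{reconstructible} if it is congruent for every equivalent $g$.\footnote{One often requires $g$ to be injective. Our results hold under either convention: the positive ones allow every $g$, and the maps constructed for the negative ones are injective.} Throughout, $\G=G(n,c/n)$, the numbers $c$ and $d$ are constants, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

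Reconstruction of non-generic point sets from random distances was introduced by Benjamini and Tzalik~\cite{BT}. Suppose first that $f$ is chosen before $\G$. On the line, Gir\~ao, Illingworth, Michel, Powierski and Scott~\cite{GIMPS} conjectured that a linearly large reconstructible set exists for every $c>1$. This was proved by Portier~\cite{Po} and, with the optimal size, by Zakharov~\cite{Za}. In $\R^d$, after work of Barnes, Petr, Portier, Randall Shaw and Sergeev~\cite{BPPRS}, the latest version of~\cite{BT} shows that $1/n$ is a weak threshold.

Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS} reversed the order, so that $f$ may depend on $\G$. They asked for which $c$ there is a linearly large induced subgraph that is globally rigid for every injective placement on the line. They proved that there is one for large $c$ and none for $c<1.1$; as noted in~\cite{Za}, their method works for $c>12$. Zakharov~\cite{Za} posed the question in the following form. Let $\mathsf R_1$ be the size of a largest reconstructible set, minimised over all injective $f:V\to\R$. For which $c$ is $\mathsf R_1$ linear? He suggested a connection with the appearance of the $3$-core at $c\approx3.35$.

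The answer is a later moment in the evolution of that core. For $D\geq2$, let $c_D$ be the \emph{$D$-orientability threshold}, the value of $c$ at which the $(D+1)$-core of $\G$ reaches average degree $2D$~\cite{CSW,FR}. For example, $c_2\approx3.588$ and $c_4\approx7.843$. In general $c_D\leq2D$, and $c_D/(2D)\to1$ as $D\to\infty$.

\begin{theorem}\label{th:line}
\textup{(a)} If $c<c_2$, then whp $\mathsf R_1\leq n^{o(1)}$.

\textup{(b)} If $c>c_2$, then there is $\delta>0$ such that whp $\mathsf R_1\geq\delta n$.
\end{theorem}

Part (b) extends to every dimension. A placement in $\R^d$ is in \emph{general position} if no $d+1$ vertices lie on an affine hyperplane. It is \emph{quadric-free} if, in addition, no $\binom{d+2}{2}$ vertices lie on the zero set of a non-zero polynomial of degree at most $2$. Quadrics are a classical source of flexibility~\cite{BR}. For $d=1$, both notions just say that $f$ is injective. Let $\mathsf R_d$ be the size of a largest reconstructible set, minimised over all quadric-free placements in $\R^d$.

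\begin{theorem}\label{th:all}
For every $d\geq1$ and $c>c_{2d}$ there is $\delta>0$ such that whp $\mathsf R_d\geq\delta n$.
\end{theorem}

In high dimension this bound is asymptotically sharp, the quadric condition can be dropped, and the transition is from nothing to almost everything.

\begin{theorem}\label{th:high}
For every $\eps>0$ there is $d_0$ such that the following holds for all $d\geq d_0$.
\begin{itemize}
\item[\textup{(a)}] If $c\leq(4-\eps)d$, then whp there are quadric-free placements $f,g:V\to\R^d$ such that, for distinct $u,v$,
\[|f(u)-f(v)|=|g(u)-g(v)|\quad\Longleftrightarrow\quad uv\in E(\G).\]
In particular, whp $\mathsf R_d\leq3$.
\item[\textup{(b)}] If $c>c_{2d}$, then whp there is $K\subseteq V$ with $|K|\geq(1-\eps)n$ such that, for every $f:K\to\R^d$ in general position, the edge lengths of $\G[K]$ determine all distances in $K$.
\end{itemize}
\end{theorem}

For generic points, the rigidity transition occurs at $c_d$. This is due to Kasiviswanathan, Moore and Theran~\cite{KMT} for $d=2$ and to Peled~\cite{Pe} for all $d\geq2$. Thus the adversary on the line moves the threshold exactly to that of generic rigidity in the plane. In high dimension the adversary doubles it, from about $2d$ to about $4d$. Theorem~\ref{th:high} also solves the high-dimensional analogue of the problem of~\cite{MNPS} asymptotically.

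Two questions are not settled here. For fixed $d\geq2$ we do not show that $c_{2d}$ is the exact threshold. On the line, Theorem~\ref{th:line} raises the lower bound in the original problem of~\cite{MNPS} from $1.1$ to $c_2$, but gives no matching upper bound, because our reconstructible set may depend on $f$.

The positive results come from counting degrees of freedom. A pair $(f,g)$ has $2d$ coordinates per vertex, and each edge imposes one equation. Lemma~\ref{lm:count} shows that a random graph cannot beat this count unless a positive proportion of all pairs satisfy their equations, and Lemma~\ref{lm:sheets} describes that case. This gives a large congruent set for each $g$. The main difficulty is that this set depends on $g$. We overcome it by patching an unbounded number of equivalent maps into a single map, so that the count still involves only $2d$ coordinates per vertex.

The negative results need exact real solutions, which counting does not provide. On the line we obtain them from an edge colouring. In high dimension we build a degenerate solution from a vertex colouring, prove that it is a smooth point of the solution set, and deform it.

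Section~\ref{sc:toy} explains the constant $c_2$ in a simple case, and Section~\ref{sc:pre} collects our tools. Section~\ref{sc:dof} contains the count of degrees of freedom. In Section~\ref{sc:rec} we deduce Theorem~\ref{th:all}, which includes Theorem~\ref{th:line}(b), and Theorem~\ref{th:high}(b). Theorems~\ref{th:line}(a) and~\ref{th:high}(a) are proved in Sections~\ref{sc:line} and~\ref{sc:high}. Open problems are in Section~\ref{sc:disc}.

\section{Toy example}\label{sc:toy}

We use the classical averaging substitution $f=x+y$, $g=x-y$ (see, for example,~\cite{CW}). It gives
\begin{equation}\label{eq:avg}
|f(u)-f(v)|^2-|g(u)-g(v)|^2=4\,(x_u-x_v)\cdot(y_u-y_v).
\end{equation}
On the line, therefore, $g$ is equivalent to $f$ exactly when every edge has $x_u=x_v$ or $y_u=y_v$. Call the edge red in the first case and blue in the second. Every monochromatic component is congruent. This is the viewpoint of Garamv\"olgyi~\cite{Ga}.

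\begin{proposition}\label{pr:toy}
If $c>c_2$, then there is $\delta>0$ such that whp every pair of equivalent maps $f,g:V\to\R$ has a congruent set of size at least $\delta n$.
\end{proposition}

\begin{proof}
By Claims~\ref{cl:sparse} and~\ref{cl:orient} below, there are $\eta,\delta>0$ such that whp some set $K$ spans at least $2|K|+3\eta n$ edges, while every set $U$ with $|U|\leq\delta n$ spans at most $(1+\eta)|U|$. If all monochromatic components were smaller than $\delta n$, each colour would have at most $(1+\eta)|K|$ edges in $K$, a contradiction.
\end{proof}

Indeed, Bohman, Frieze, Krivelevich, Loh and Sudakov~\cite{BFKLS} and Sp\"ohel, Steger and Thomas~\cite{SST} showed that $c_2$ is the threshold for avoiding a monochromatic giant in a $2$-colouring of the edges. Their theorem gives neither half of Theorem~\ref{th:line}. Above $c_2$, the giants of different maps $g$ need not have a large common part. Below $c_2$, injectivity requires that no red component meets a blue component in two vertices.

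\section{Preliminaries}\label{sc:pre}

We write $e(U)$ for the number of edges inside $U$, and $e(A,B)$ for the number of ordered pairs $(a,b)\in A\times B$ that form an edge. Thus $e(U,U)=2e(U)$. We always assume that $n$ is large in terms of all constants.

\subsection{Properties of the random graph}

\begin{claim}\label{cl:sparse}
Let $c,\eta>0$ and $\ell=o(\ln n)$. There is $\delta=\delta(c,\eta)>0$ such that whp:
\begin{itemize}
\item[S1] every $U$ with $|U|\leq\delta n$ spans at most $(1+\eta)|U|$ edges and is incident to at most $\eta n$ edges;
\item[S2] no connected subgraph with at most $\ell$ edges has more edges than vertices;
\item[S3] every ball of radius $\ell$ has at most $n^{o(1)}$ vertices.
\end{itemize}
\end{claim}

\begin{proof}
The expected number of $k$-sets violating the first part of S1 is at most $(en/k)^k(eck/2n)^{(1+\eta)k}$. The expected number of $\lfloor\delta n\rfloor$-sets violating the second is at most $(e/\delta)^{\delta n}(ec\delta/\eta)^{\eta n}$. For small $\delta$ these sum to $o(1)$.

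A minimal counterexample to S2 is a path with one extra edge at each end. The expected number of these is at most $\sum_{j\leq\ell}j^2c^{j+1}/n=o(1)$.

For S3, dominate a ball by a branching process with offspring distribution $\mathrm{Bin}(n,c/n)$. For fixed $k$, Minkowski's inequality bounds the $L^k$ norm of generation $j$ by $C^j$, where $C=C(c,k)$. So the size of a ball has $k$-th moment $n^{o(1)}$, and whp all balls have size at most $n^{2/k}$.
\end{proof}

The orientability theorem~\cite{CSW,FR} states that, for $D\geq2$, whp all sets satisfy $e(U)\leq D|U|$ if $c<c_D$, and whp some set violates this if $c>c_D$. We need a robust form.

\begin{claim}\label{cl:orient}
Let $D\geq2$ and $c\neq c_D$. There is $\eta>0$ such that whp the following holds. If $c<c_D$, then $e(U)\leq(D-\eta)|U|$ for all $U$. If $c>c_D$, then some induced subgraph $\G[K]$ has minimum degree at least $D+1$ and $e(K)\geq D|K|+3\eta n$.
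\end{claim}

\begin{proof}
Let $c'<c''$, and obtain $G(n,c''/n)$ from $G(n,c'/n)$ by adding random edges. By S1, a set with $e(U)>1.5|U|$ in the first graph has linear size. So, if we choose such a set, it whp receives at least $\gamma n$ new edges, where $\gamma=\gamma(c',c'')>0$.

If $c<c_D$, take $c=c'<c''<c_D$ and $\eta<\min(\gamma,1/2)$. A set violating the claim would then contradict the orientability theorem at $c''$. If $c>c_D$, take $c_D<c'<c''=c$ to obtain a set with $e(U)\geq D|U|+\gamma n$. Repeatedly deleting vertices of degree at most $D$ preserves this inequality.
\end{proof}

\begin{claim}\label{cl:mix}
For every $\eta\in(0,1)$ and every sufficiently large $c$, whp all $A,B\subseteq V$ satisfy
\[c|A||B|/n-\eta cn\leq e(A,B)\leq c|A||B|/n+\eta c(|A|+|B|).\]
\end{claim}

\begin{proof}
Put $\alpha=\eta/e^2$. By the Chernoff bound, $e(A,B)$ differs from $c|A||B|/n$ by more than $\alpha\eta cn$ with probability $o(4^{-n})$ when $c$ is large. This proves the lower bound, and the upper bound when $|A\cup B|\geq\alpha n$. Otherwise a violation gives a set of size $k<\alpha n$ spanning at least $\eta ck/2$ edges. For large $c$, the expected number of such $k$-sets is at most $(en/k)^k(ek/\eta n)^{\eta ck/2}\leq(k/2n)^k$, and these bounds sum to $o(1)$.
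\end{proof}

\subsection{Sparse systems of equations}

The next lemma is in the tradition of zero-pattern bounds~\cite{He,RBG}; Warren's bound plays a related role in~\cite{BT}. We use B\'ezout's inequality~\cite{He}: if $X\subseteq\mathbb C^k$ is an irreducible variety and $\deg F\leq\Delta$, where $\Delta\geq1$, then the degrees of the irreducible components of $X\cap\{F=0\}$ sum to at most $\Delta\deg X$.

\begin{lemma}\label{lm:count}
For all $c,\eps,C>0$ and $\Delta\geq1$ there is $\rho>0$ with the following property. Fix a family $(F_e)$ of polynomials on $\mathbb C^k$ of degree at most $\Delta$, indexed by some of the pairs $e\in\binom V2$. For a variety $X$, let $Z(X)$ be the set of pairs $e$ such that $F_e$ vanishes on $X$. Then, with probability at least $1-e^{-Cn}$, every irreducible $X$ with $|Z(X)|\leq\rho n^2$ satisfies
\[|Z(X)\cap E(\G)|\leq\operatorname{codim}X+\eps n.\]
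\end{lemma}

\begin{proof}
Fix $j\geq0$ and put $t=j+\lceil\eps n\rceil$. Call a sequence of distinct pairs $e_1,\dots,e_t$ \emph{bad} if it lies in $Z(X)$ for some irreducible $X$ of codimension $j$ with $|Z(X)|\leq\rho n^2$. For such a sequence, put $X_0=\mathbb C^k$ and let $X_i$ be an irreducible component of $X_{i-1}\cap\{F_{e_i}=0\}$ that contains $X$. Step $i$ is \emph{proper} if $X_i\neq X_{i-1}$. Each proper step lowers the dimension, so there are at most $j$ of them.

Fix the set of proper steps, in at most $2^t$ ways. Consider all histories $(e_1,X_1,\dots,e_i,X_i)$ that arise, and give each the weight $\deg X_i\geq1$. By B\'ezout's inequality, a proper step multiplies the total weight by at most $\Delta n^2$. At any other step, $e_i\in Z(X_{i-1})\subseteq Z(X)$, so the total weight is multiplied by at most $\rho n^2$. Hence, for $\rho\leq1$, there are at most $(2\Delta n^2)^t\rho^{\eps n}$ bad sequences.

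Every reordering of a bad sequence is bad. So $\G$ contains one with probability at most $(2\Delta cn)^t\rho^{\eps n}/t!$. The sum over $j$ is at most $e^{2\Delta cn}\rho^{\eps n}$, which is at most $e^{-Cn}$ for small $\rho$.
\end{proof}

\subsection{Dense orthogonality graphs}

Let $\kappa\geq2$, and equip $\R^{2\kappa}$ with a non-degenerate symmetric bilinear form. We call its $\kappa$-dimensional subspaces \emph{sheets}. If $S$ is a sheet, then so is $S^\perp$.

Let $(p_v)_{v\in U}$, where $U\subseteq V$, be vectors of which any $\kappa$ are linearly independent. Given disjoint sets $U_1,\dots,U_L$ and distinct sheets $S_i\supseteq\{p_v:v\in U_i\}$, a pair $uv$ is \emph{tied} if $u\in U_i$, $v\in U_j$ and $S_j=S_i^\perp$. Here $i=j$ is allowed. Tied pairs are orthogonal. The next lemma says that they account for almost all orthogonal pairs. It refines, in our setting, the fact that dense point--hyperplane incidence graphs contain large complete bipartite graphs~\cite{AS}.

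\begin{lemma}\label{lm:sheets}
For every $\kappa\geq2$, $\eps>0$ and function $\rho:\mathbb Z_{\geq0}\to(0,1)$ there are $L_0,\gamma>0$ with the following property. For any vectors as above, there are $L\leq L_0$, a partition $U=U_*\sqcup U_0\sqcup U_1\sqcup\dots\sqcup U_L$ and distinct sheets $S_1,\dots,S_L$ such that:
\begin{itemize}
\item[P1] $|U_*|\leq\eps n$;
\item[P2] for $i\geq1$, we have $|U_i|\geq\gamma n$ and $p_v\in S_i$ for all $v\in U_i$;
\item[P3] at most $\rho(L)n^2$ pairs in $U\setminus U_*$ are orthogonal but not tied.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\rho$ is non-increasing. Say that a sheet $S$ contains $v$ if $p_v\in S$, and let its \emph{size} be the number of vertices it contains. Distinct sheets share fewer than $\kappa$ vertices. Hence, for fixed $\beta>0$, at most $2/\beta$ sheets have size at least $\beta n$, and their sizes sum to at most $2n$.

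Put $T=\lceil4/\eps\rceil$ and $\gamma_0=1$, and define
\[\rho_t=\rho(\lfloor2/\gamma_t\rfloor),\qquad\gamma_{t+1}=\min(\gamma_t,\rho_t^\kappa)/4.\]
For some $t<T$, the sheets with size in $[\gamma_{t+1}n,\gamma_tn)$ have total size at most $\eps n/2$. Call these sheets \emph{medium}. Let $S_1,\dots,S_L$ be the sheets of size at least $\gamma_tn$, so that $L\leq2/\gamma_t$. Let $U_*$ consist of the vertices lying in a medium sheet or in two of the $S_i$. Let $U_i$ consist of the other vertices of $S_i$, and let $U_0$ be the rest. Each $S_i$ loses only $O(1)$ vertices. So P1 and P2 hold, with $L_0=2/\gamma_T$ and $\gamma=\gamma_T$.

Let $N$ be the graph of pairs counted in P3. Put $r=\rho_t\leq\rho(L)$ and suppose that $N$ has more than $rn^2$ edges. By convexity, there are at least $n(2rn-\kappa)^\kappa\geq2r^\kappa n^{\kappa+1}$ ways to choose a vertex and an ordered $\kappa$-tuple of distinct $N$-neighbours of it. Hence at least $r^\kappa n^\kappa$ tuples have at least $r^\kappa n$ common $N$-neighbours.

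Each such tuple spans a sheet $S$ for which $S^\perp$ has size at least $r^\kappa n$. There are at most $2r^{-\kappa}$ such sheets. So one of them, $S$, is spanned by at least $r^{2\kappa}n^\kappa/2$ of the tuples, and has size at least $r^2n/2$. Both $S$ and $S^\perp$ now have size at least $\gamma_{t+1}n$, and an edge of $N$ joins them. Its ends are not in $U_*$, so neither sheet is medium. The edge is therefore tied, a contradiction.
\end{proof}

\section{Counting degrees of freedom}\label{sc:dof}

Let $K\subseteq V$ and $f,g:K\to\R^d$, with $f$ in general position. Define
\[p_v=\bigl(1,\,f(v),\,g(v),\,|f(v)|^2-|g(v)|^2\bigr)\in\R^{2d+2},\]
and use the form $\langle(s,a,b,t),(s',a',b',t')\rangle=st'+s't-2a\cdot a'+2b\cdot b'$. Then
\[\langle p_u,p_v\rangle=|f(u)-f(v)|^2-|g(u)-g(v)|^2.\]
Any $d+1$ of the $p_v$ are linearly independent, so Lemma~\ref{lm:sheets} applies with $\kappa=d+1$.

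\begin{claim}\label{cl:affine}
Suppose that a sheet $S$ contains $p_v$ for all $v\in A$, where $|A|\geq\binom{d+2}2$. Then $g$ is an affine function of $f$ on $A$. If $f$ is quadric-free, then $A$ is congruent and $S=S^\perp$.
\end{claim}

\begin{proof}
By general position, $S$ projects bijectively onto the first $d+1$ coordinates. So on $A$ we have $g=Mf+b$ and $|f|^2-|g|^2=\lambda(f)$, with $\lambda$ affine. The polynomial $|z|^2-|Mz+b|^2-\lambda(z)$ vanishes on $f(A)$. If $f$ is quadric-free, this polynomial is zero, so $M$ is orthogonal and $A$ is congruent. The vectors $p_v$, $v\in A$, then span $S$ and satisfy $\langle p_u,p_v\rangle=0$ for all $u,v\in A$. Hence $S=S^\perp$.
\end{proof}

Patching different maps together will create edges of a second kind. Let $\mathcal T$ be a set of isometries of $\R^d$. A pair $uv$ is \emph{mirrored} if, possibly after exchanging $u$ and $v$, there is $h\in\{\tau f,\tau g:\tau\in\mathcal T\}$ with
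\begin{equation}\label{eq:mirror}
h(u)\neq f(u)\quad\text{and}\quad|h(u)-f(v)|=|f(u)-f(v)|.
\end{equation}
For given $u$ and $h$, this puts $f(v)$ on a hyperplane. So there are at most $2|\mathcal T|dn$ mirrored pairs.

\begin{lemma}\label{lm:dof}
Fix $c,\eps>0$ and $d,B\in\mathbb N$. Whp the following holds for all $K,f,g$ as above and all $\mathcal T$ with $|\mathcal T|\leq B$. Let $H$ be a set of edges of $\G[K]$ that have the same length under $f$ and $g$, and suppose that every other edge of $\G[K]$ is mirrored. Then there are disjoint sets $U_1,\dots,U_L\subseteq K$, each of size at least $\binom{d+2}2$, and distinct sheets $S_i\supseteq\{p_v:v\in U_i\}$, such that
\[e(K)\leq2d|K|+\eps n+|\{\text{tied edges of }H\}|-d\sum_{i=1}^L|U_i|.\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:sheets} to $(p_v)_{v\in K}$, with a function $\rho$ specified below. By S1, we can choose the parameter in P1 so that $U_*$ is incident to at most $\eps n/3$ edges.

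List the maps $\tau f$ and $\tau g$ as $h_1,h_2,\dots$. The \emph{pattern} of the situation records $|\mathcal T|$, the set $K$, its partition, the index pairs with $S_j=S_i^\perp$, and the sets $I(v)=\{i:h_i(v)\neq f(v)\}$. For given $L$ there are at most $e^{C(L)n}$ patterns, where $C(L)$ depends only on $L$ and $B$.

For each pattern we define a family of polynomials. The variables are:
\begin{itemize}
\item the coordinates of $f(v)$ and $g(v)$, for $v\in U_0$;
\item the coordinates of $f(v)$, for $v\in U_1\cup\dots\cup U_L$;
\item the coefficients of the $L$ affine maps from Claim~\ref{cl:affine} and of the maps in $\mathcal T$.
\end{itemize}
Their number is $k\leq2d|K|-d\sum_{i\geq1}|U_i|+O(1)$. For $u,v\in K\setminus U_*$, let $F_{uv}$ be the product of the polynomials
\[|h_i(u)-f(v)|^2-|f(u)-f(v)|^2,\qquad i\in I(u),\]
the same polynomials with $u$ and $v$ exchanged, and, if $uv$ is not tied, the polynomial $\langle p_u,p_v\rangle$. The family depends only on the pattern, and its degrees are at most $\Delta=24B+4$.

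Let $2\rho(L)<1$ be a constant given by Lemma~\ref{lm:count} for $c$, $\eps/3$, $C(L)+1$ and $\Delta$. By a union bound, whp that lemma holds for all patterns with $L\leq L_0$.

Let $X$ be the point given by the actual values of the variables. By P3 and the bound on mirrored pairs, $|Z(X)|\leq\rho(L)n^2+2Bdn\leq2\rho(L)n^2$. So $Z(X)$ contains at most $k+\eps n/3$ edges. Every edge of $\G[K]$ lies in $Z(X)$, is incident to $U_*$, or is a tied edge of $H$. Adding the three bounds proves the lemma.
\end{proof}

\section{Finding a reconstructible subset}\label{sc:rec}

\subsection{Proof of Theorem~\ref{th:all}}

By Claim~\ref{cl:orient}, there is $\eta\in(0,1)$ such that whp some $K$ satisfies
\begin{equation}\label{eq:dense}
e(K)\geq2d|K|+3\eta n.
\end{equation}
Take $\delta$ from S1 for this $\eta$, so that $|K|>\delta n$. Assume the conclusion of Lemma~\ref{lm:dof} with $\eps=\eta$ and $B=\lceil(1+1/\delta)^2\rceil$. Suppose, for a contradiction, that some quadric-free $f$ has no reconstructible set of size at least $\delta n$.

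\medskip\noindent\textbf{Splitting $K$.}
We build a rooted tree whose nodes are subsets of $K$ of size at least $\delta n$. The root is $K$. A node $U$ is not reconstructible, so we can choose $g_U$ equivalent to $f$ for which $U$ is not congruent.

Choose the children $U^1,U^2,\dots$ of $U$ greedily. Suppose that the remainder $U\setminus(U^1\cup\dots\cup U^{i-1})$ contains a set of size at least $\delta n$ that is congruent for $(f,g_U)$. Take an isometry $\sigma_i$ with $g_U=\sigma_if$ on this set, and let $U^i$ consist of \emph{all} vertices $v$ of the remainder with $g_U(v)=\sigma_if(v)$. When no such set is left, call the remainder $W_U$ the \emph{dust} of $U$. If $U$ has a child, compose $g_U$ with an isometry so that $\sigma_1$ is the identity.

Every child is a proper subset of its parent. So the tree is finite, and the dusts partition $K$. Define $g:K\to\R^d$ by $g=g_U$ on $W_U$.

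The tree may be very deep, but it branches rarely. Its leaves are disjoint, so there are at most $1/\delta$ of them. Hence fewer than $1/\delta$ nodes are children other than first children. The set $\Sigma$ consisting of the identity and all the isometries $\sigma_i$, over all nodes, therefore has size at most $1+1/\delta$. Put $\mathcal T=\{\sigma^{-1}\sigma':\sigma,\sigma'\in\Sigma\}$, so that $|\mathcal T|\leq B$.

Let $H$ be the set of edges with both ends in the same dust. These have the same length under $f$ and $g$.

\begin{claim}
Every edge of $\G[K]$ outside $H$ is mirrored.
\end{claim}

\begin{proof}
Let $U$ be the smallest node containing both ends. We can name the ends so that $v\in U^i$, and either $u\in W_U$ or $u\in U^j$ for some $j>i$. By the definition of $U^i$, we have $\sigma_i^{-1}g_U(u)\neq f(u)$. Also,
\[|\sigma_i^{-1}g_U(u)-f(v)|=|g_U(u)-g_U(v)|=|f(u)-f(v)|.\]
So~\eqref{eq:mirror} holds, with $h=\sigma_i^{-1}g$ in the first case and $h=\sigma_i^{-1}\sigma_jf$ in the second.
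\end{proof}

\noindent\textbf{The contradiction.}
Apply Lemma~\ref{lm:dof} to obtain $U_1,\dots,U_L$. By Claim~\ref{cl:affine}, each $U_i$ is congruent for $(f,g)$ and $S_i=S_i^\perp$. So every tied edge of $H$ lies inside one of the sets $U_i\cap W_U$. Such a set is congruent for $(f,g_U)$ and lies in the dust of $U$, so it has size less than $\delta n$. By S1, the number of tied edges of $H$ is at most
\[(1+\eta)\sum_i|U_i|\leq d\sum_i|U_i|+\eta n.\]
Lemma~\ref{lm:dof} now gives $e(K)\leq2d|K|+2\eta n$, contradicting~\eqref{eq:dense}. \qed

\subsection{Proof of Theorem~\ref{th:high}(b)}

Put $\eta=\min(\eps,1)/1000$ and let $d$ be large. Claim~\ref{cl:mix}, applied at average degree $3.9d$, shows that $c_{2d}\geq3.9d$. The conclusion is preserved by adding edges, so we may assume that $3.9d\leq c\leq4d+1\leq4.1d$.

Take $K$ from Claim~\ref{cl:orient} with $D=2d$. By Claim~\ref{cl:mix},
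\[4d|K|\leq e(K,K)\leq c|K|^2/n+2\eta c|K|,\]
so $|K|\geq(1-3\eta)n$.

Let $f:K\to\R^d$ be in general position, and let $g$ be equivalent to $f$ on $\G[K]$. Apply Lemma~\ref{lm:dof} with $H=E(\G[K])$, with $\mathcal T=\emptyset$, and with an error term smaller than the linear excess $e(K)-2d|K|$. We find that more than $d\sum_i|U_i|$ edges are tied. So there are $i,j$, possibly equal, with $S_j=S_i^\perp$ and
\[e(U_i,U_j)>d(|U_i|+|U_j|).\]
Say $|U_i|\geq|U_j|$. Claim~\ref{cl:mix} gives $c|U_i||U_j|/n>2(d-\eta c)|U_j|$, so $|U_i|\geq0.48n$.

Let $W=\{v\in K:p_v\notin S_j\}$. If $v\in K$ has $d+1$ neighbours $u$ with $p_u\in S_i$, then $p_v$ is orthogonal to a basis of $S_i$, and so $v\notin W$. Therefore
\[d|W|\geq e(W,U_i)\geq0.48c|W|-\eta cn,\]
which gives $|W|\leq5\eta n$. In particular, $U_i\setminus W$ has more than $d$ vertices. Hence $S_i=S_j=S_i^\perp$, and $K\setminus W$ is congruent.

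Each vertex of $W$ now has at most $d$ neighbours in $K\setminus W$, and so at least $d+1$ in $W$. But Claim~\ref{cl:mix} gives $e(W,W)\leq7\eta c|W|\leq d|W|$. Thus $W=\emptyset$, and $K$ is congruent. \qed

\section{An adversarial placement on the line}\label{sc:line}

In this section we deduce Theorem~\ref{th:line}(a) from the following lemma. Isolated vertices count as components.

\begin{lemma}\label{lm:colour}
If $c<c_2$, then whp the edges of $\G$ can be coloured red and blue so that every monochromatic component has at most $n^{o(1)}$ vertices, and no red component shares two vertices with a blue component.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:line}(a)]
Assign to the monochromatic components real numbers that are linearly independent over $\mathbb Q$. Let $x_v$ and $y_v$ be the numbers of the red and the blue component of $v$. The pairs $(x_v,y_v)$ are distinct, so $f=x+y$ and $g=x-y$ are injective. By~\eqref{eq:avg}, they are equivalent. In a congruent set, any two of the points $(x_v,y_v)$ share a coordinate, and so they all lie on one horizontal or vertical line. Hence every congruent set lies in a monochromatic component.
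\end{proof}

A \emph{pseudoforest} is a graph with at most one cycle in each component. We use the case $k=1$ of a theorem of Grout and Moore~\cite{GM}: if every subgraph of a graph has average degree at most $2+2s/(s+2)$, where $s\in\mathbb N$, then the graph is the edge-disjoint union of two pseudoforests, one of which has at most $s$ edges in every component. We shall cut the other pseudoforest at suitable levels and recolour the cut edges. A similar operation is used by Merker and Postle~\cite{MP}.

\begin{proof}[Proof of Lemma~\ref{lm:colour}]
Put $M=\lceil\ln n/\sqrt{\ln\ln n}\rceil$. Whp S2 and S3 hold with $\ell=100M$. By Markov's inequality, whp $\G$ has at most $n^2$ paths with $M$ edges. By Claim~\ref{cl:orient}, whp $\G$ satisfies the hypothesis of Grout and Moore for some $s=s(c)$. Fix a graph with these properties.

Call a cycle \emph{short} if its length is at most $10M$. Delete one edge from every short cycle to obtain $\G^-$. Write $\G^-=F_1\cup F_2$, where $F_1$ is a pseudoforest and the components of $F_2$ have at most $s$ edges.

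\medskip\noindent\textbf{Colouring $\G^-$.}
Remove one edge from each cycle of $F_1$ to obtain a forest $T$, and root its components. The \emph{level} of an edge of $T$ is the distance from the root to its farther end. For $j\geq0$, a component of the graph formed by the edges of levels $jM+1,\dots,(j+1)M$ is called a \emph{window}. Windows are trees of diameter at most $2M$, and they partition $E(T)$.

Independently for each window, choose one of its $M$ possible levels uniformly at random, and colour the edges of the window at that level blue. Colour $F_2$ blue too, and all other edges of $\G^-$ red.

A descending path in $T$ with $2M$ edges passes through all $M$ levels of some window, and so contains a blue edge. Thus a red path in $T$ has at most $4M-2$ edges. A red path uses at most one edge outside $T$, so every red path has fewer than $8M$ edges.

Next, let $P$ be a path of $\G^-$ with $M$ edges that is blue with positive probability. At least $\lfloor M/(s+1)\rfloor$ of its edges lie in $T$. As $\G^-$ has no cycle of length at most $3M$, the edges of $P$ in any one window are consecutive. They also have the same level, and the edges of one level form disjoint stars, so there are at most two of them. Hence $P$ uses edges of at least $\lfloor M/(s+1)\rfloor/2$ windows, and it is blue with probability at most
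\[M^{-\lfloor M/(s+1)\rfloor/2}=n^{-\omega(1)}.\]
We can therefore fix a colouring in which every blue path has fewer than $M$ edges. Call its red edges \emph{old}.

\medskip\noindent\textbf{Restoring the short cycles.}
Now colour all edges of all short cycles of $\G$ red. This includes the deleted edges, and creates no new blue path.

A red component contains at most one short cycle. Otherwise, a shortest red path joining two different short cycles consists of old edges, and together with these cycles it contradicts S2. If a red component contains no short cycle, then all its edges are old. If it contains a short cycle $C$, then each of its vertices is joined to $C$ by an old path. So all monochromatic components have diameter at most $21M$, and S3 bounds their sizes.

Finally, suppose that a blue path $P$ joins two distinct vertices of a red component. If this component has no short cycle, then $P$ and an old path contain a cycle of $\G^-$ of length less than $9M$, which is impossible. If it has a short cycle $C$, take $C$, old paths from $C$ to the two ends of $P$, and $P$ itself. Their union is connected, has at most $27M$ edges, and has more edges than vertices. This contradicts S2.
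\end{proof}

\section{An adversarial placement in high dimension}\label{sc:high}

By~\eqref{eq:avg}, to prove Theorem~\ref{th:high}(a) we need a non-degenerate real solution of the system
\[Q_{uv}(x,y):=(x_u-x_v)\cdot(y_u-y_v)=0,\qquad uv\in E(\G).\]
We start from a degenerate solution, in which different colour classes occupy different groups of coordinates. A linear dependence among the differentials $dQ_{uv}$ is called a \emph{stress}. Subsection~\ref{sc:few} shows that the space of stresses is small, and Subsection~\ref{sc:kill} removes it using a few more coordinates. In Subsection~\ref{sc:deform} we deform the solution.

Let $\kappa$ be a multiple of $4$. For $v\in[n]$ define $a_v=(a_v',a_v'')\in\R^{\kappa/2}\times\R^{\kappa/2}$ by
\[a_v'=(v^i)_{0\leq i<\kappa/2},\qquad a_v''=\bigl((-1)^iv^{\kappa-1-i}\bigr)_{0\leq i<\kappa/2}.\]
Then $a_v'\cdot a_v''=0$, and by Vandermonde's determinant any $\kappa$ of the $a_v$ are linearly independent. For $U\subseteq V$, let $\cS(U)$ be the space of real weightings $\omega$ of the edges of $\G[U]$ such that $\sum_u\omega_{uv}a_u=0$ for every $v\in U$.

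\subsection{Bounding the number of stresses}\label{sc:few}

The first lemma is analogous to Peled's estimate for the generic rigidity rank~\cite{Pe}, but we need it for all induced subgraphs simultaneously.

\begin{lemma}\label{lm:rank}
Fix $c,\eps>0$ and $\kappa$. Whp every $U\subseteq V$ satisfies
\[\dim\cS(U)\leq\max_{W\subseteq U}\bigl(e(W)-\kappa|W|\bigr)+\eps n.\]
\end{lemma}

\begin{proof}
For $\xi\in(\R^\kappa)^U$ put $F_{uv}(\xi)=a_u\cdot\xi_v+a_v\cdot\xi_u$. Let $\mathcal F$ be the common kernel of these forms over the edges of $\G[U]$. Since $\cS(U)$ is the space of linear dependencies among them,
\begin{equation}\label{eq:nullity}
\dim\cS(U)=e(U)-\kappa|U|+\dim\mathcal F.
\end{equation}
For $A\subseteq U$, the vectors $\xi$ for which $\xi_v$ is a linear function of $a_v$ on $A$ form a subspace. Choose $\xi\in\mathcal F$ that lies in such a subspace only if all of $\mathcal F$ does.

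Apply Lemma~\ref{lm:sheets} to $p_v=(a_v,\xi_v)$, using the form with $\langle p_u,p_v\rangle=F_{uv}(\xi)$. As before, we arrange that $U_*$ is incident to at most $\eps n/3$ edges. Put $W=U_1\cup\dots\cup U_L$. By P2, we have $\xi_v=M_ia_v$ on $U_i$ for some matrix $M_i$. By the choice of $\xi$, every element of $\mathcal F$ has such a representation, and its matrices are unique. So $\mathcal F$ maps linearly to the space with coordinates $(\xi_v)_{v\in U_0}$ and $M_1,\dots,M_L$. The kernel of this map is supported on $U_*$. Hence its image $X$ satisfies
\[\operatorname{codim}X\leq\kappa|U_0|+L\kappa^2-\dim\mathcal F+\kappa|U_*|=\kappa(|U|-|W|)-\dim\mathcal F+O(1).\]

The pairs in $U\setminus U_*$ that are not inside $W$ give linear forms $F_{uv}$ on this space. These forms depend only on $U$ and its partition, for which there are at most $(L+3)^n$ choices. None of the pairs is tied, so by P3 at most $\rho(L)n^2$ of the forms vanish on $X$. Take $\rho(L)$ from Lemma~\ref{lm:count} with parameters $\eps/3$, $C=1+\ln(L+3)$ and $\Delta=1$. Apply that lemma to the complexification of $X$, with a union bound over the partitions. It gives
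\[e(U)-e(W)-\eps n/3\leq\operatorname{codim}X+\eps n/3.\]
Together with~\eqref{eq:nullity}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lm:classes}
Let $\theta,\eta\in(0,1)$ and $\kappa\geq12/\eta^2$. If $r$ is sufficiently large and $r\kappa\leq c\leq(2-\theta)r\kappa$, then whp $V$ has a partition into independent sets $V_1,\dots,V_r$ with
\[\sum_{i<j}\dim\cS(V_i\cup V_j)\leq\eta cn.\]
\end{lemma}

\begin{proof}
\L uczak~\cite{Lu} proved that whp $\chi(\G)\leq c/\ln c$ when $c$ is large. This is at most $\theta r/4$ for large $r$. Put $m=\lceil n/((1-\theta/4)r)\rceil$, and note that $cm/n\leq2\kappa$. Splitting the colour classes gives a partition into $r$ independent sets of size at most $m$, some possibly empty.

Now fix any partition of $V$ into $r$ sets $V_i$ of size at most $m$, and any sets $W_{ij}\subseteq V_i\cup V_j$ for $i<j$. There are at most $r^n2^{rn}\leq4^{rn}$ choices. Let
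\[Y=\sum_{i<j}e(W_{ij}\cap V_i,\,W_{ij}\cap V_j).\]
This variable is binomial. Its mean is at most $cn/2$, and also at most $\sum_{i<j}(c/n)(m/2)|W_{ij}|\leq\kappa\sum_{i<j}|W_{ij}|$. By the Chernoff bound, $Y$ exceeds its mean by $\eta cn/2$ with probability at most $e^{-\eta^2cn/6}\leq e^{-2rn}$. So whp this happens for no choice.

For the partition into independent sets, it follows that $\sum_{i<j}(e(W_{ij})-\kappa|W_{ij}|)\leq\eta cn/2$ for all choices of the $W_{ij}$. Apply Lemma~\ref{lm:rank} with $\eps=\eta c/r^2$ to each $V_i\cup V_j$, and sum.
\end{proof}

\subsection{Removing the remaining stresses}\label{sc:kill}

Call $T\subseteq V$ \emph{closed} if every vertex outside $T$ has at most two neighbours in $T$. A graph is \emph{$k$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $k$. The next lemma is deterministic. Its perturbation step goes back to Flanders~\cite{Fl}.

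\begin{lemma}\label{lm:kill}
Let $T$ be closed, let $\cS$ be a space of weightings of the edges not inside $T$, and let $t\geq3$. Suppose that every set of at most $(\dim\cS)/t$ vertices induces a $(t-3)$-degenerate graph. Then, for generic $w:V\to\R^{d'}$ with $d'\geq2t$, the only $\omega\in\cS$ satisfying
\begin{equation}\label{eq:equil}
\sum_u\omega_{uv}(w_u-w_v)=0\quad\text{for all }v\notin T
\end{equation}
is $\omega=0$.
\end{lemma}

\begin{proof}
This is a condition of maximal rank, so it suffices to find one suitable $w$ with at most $2t$ coordinates. For $\omega\in\cS$, let $\Omega$ be the $(V\setminus T)\times V$ matrix defined by $(\Omega z)_v=\sum_u\omega_{uv}(z_u-z_v)$ for $z\in\R^V$. Its off-diagonal entries are the weights, so $\Omega_{uv}=\Omega_{vu}$ for $u,v\notin T$.

Put $\cS_0=\cS$. For $j=1,\dots,t$, choose $z^j\in\R^V$ to maximise the dimension of $R_j=\{\Omega z^j:\omega\in\cS_{j-1}\}$, and put $\cS_j=\{\omega\in\cS_{j-1}:\Omega z^j=0\}$. The dimensions of the $R_j$ sum to at most $\dim\cS$. Fix $j$ with $\dim R_j\leq(\dim\cS)/t$.

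We claim that, for $\omega\in\cS_j$, every column of $\Omega$ lies in $R_j$. Otherwise $\Omega z\notin R_j$ for some $z$. Take $\omega_1,\dots,\omega_q\in\cS_{j-1}$ such that the vectors $\Omega_iz^j$ form a basis of $R_j$. For small $\lambda\neq0$, the vectors $\Omega_i(z^j+\lambda z)$ and $\Omega(z^j+\lambda z)=\lambda\Omega z$ are linearly independent. This contradicts the choice of $z^j$.

Choose $P\subseteq V\setminus T$ with $|P|=\dim R_j$ such that a vector of $R_j$ vanishing on $P$ is zero. Choose vectors $b_u\in\R^t$, $u\in P\cup T$, any $t$ of which are linearly independent, and put $b_u=0$ for all other $u$. Let $w=(z^1,\dots,z^j,b)$. If $\omega\in\cS$ satisfies~\eqref{eq:equil}, then $\omega\in\cS_j$ and
\[\sum_{u\in P\cup T}\Omega_{vu}b_u=0\quad\text{for all }v\in P.\]

Order $P$ so that each vertex has at most $t-3$ later neighbours in $P$. We show by induction along this order that all coefficients in these equations vanish. In the equation for $v$, the coefficients of earlier vertices vanish by symmetry. At most $t$ coefficients remain: the diagonal one, $t-3$ from later neighbours, and two from $T$. So these vanish as well.

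Thus every column indexed by $P\cup T$ vanishes on $P$, and is therefore zero. By symmetry, the rows indexed by $P$ are zero. Now every column vanishes on $P$, so $\Omega=0$ and $\omega=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:high}(a)}\label{sc:deform}

We may assume that $\eps<1$. Put $\eta=10^{-4}\eps^2$, fix a multiple $\kappa\geq12/\eta^2$ of $4$, and let $d$ be large. Define
\[t=\lfloor\eps d/20\rfloor,\qquad r=\lfloor2(d-2t)/\kappa\rfloor,\qquad d'=d-r\kappa/2\geq2t,\qquad c_*=(4-\eps)d.\]
Then $r\kappa\leq c_*\leq(2-\eps/4)r\kappa$. Couple $\G$ so that it is a subgraph of $\G_*=G(n,c_*/n)$. Until Claim~\ref{cl:smooth} is proved, all notation refers to $\G_*$, and closed sets are always taken in $\G_*$. Whp $\G_*$ satisfies Claim~\ref{cl:mix} and has a partition $V_1,\dots,V_r$ as in Lemma~\ref{lm:classes}. Put $q=2\binom{d+2}2$. By S2, whp every set $U$ with $|U|\leq q$ has $e(U)\leq|U|$.

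\medskip\noindent\textbf{The degenerate solution.}
Write $\R^d$ as the orthogonal sum of $r$ copies of $\R^{\kappa/2}$ and one copy of $\R^{d'}$. Choose a generic $w:V\to\R^{d'}$. For $v\in V_i$, let $x_v^0$ have component $a_v'$ in the $i$-th summand and $w_v$ in the last. Let $y_v^0$ have component $a_v''$ in the $i$-th summand. All other components are zero. The ends of an edge $uv$ lie in different classes, so
\[Q_{uv}(x^0,y^0)=a_u'\cdot a_u''+a_v'\cdot a_v''=0.\]

\begin{claim}\label{cl:smooth}
Let $T$ be closed, with $|T|\leq q$. At $(x^0,y^0)$, the differentials of the $Q_e$ for edges $e$ not inside $T$, taken with respect to the variables of $V\setminus T$, are linearly independent.
\end{claim}

\begin{proof}
A dependence $\omega$ satisfies $\sum_u\omega_{uv}(x_u^0-x_v^0)=\sum_u\omega_{uv}(y_u^0-y_v^0)=0$ for all $v\notin T$. The first $r$ summands give
\[\sum_{u\in V_j}\omega_{uv}a_u=0\quad\text{for all }j\text{ and all }v\notin T\cup V_j.\]
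Let $\cS$ be the space of weightings of the edges not inside $T$ that satisfy these equations. It does not depend on $w$. Imposing the same equations at $T$ adds at most $r\kappa q$ conditions, and gives a subspace of $\bigoplus_{i<j}\cS(V_i\cup V_j)$. So $\dim\cS\leq\eta c_*n+r\kappa q\leq4\eta dn$, and $(\dim\cS)/t\leq84\eta n/\eps$.

By Claim~\ref{cl:mix}, any set of at most $84\eta n/\eps$ vertices induces average degree at most
\[c_*(84\eta/\eps+2\eta)\leq344\eta d/\eps\leq t-3.\]
The last summand gives~\eqref{eq:equil}, so $\omega=0$ by Lemma~\ref{lm:kill}. There are finitely many $T$, so one generic $w$ works for all of them.
\end{proof}

\noindent\textbf{The deformation.}
Claim~\ref{cl:smooth} remains true if we keep only the edges of $\G$. By the case $T=\emptyset$, the point $(x^0,y^0)$ has a neighbourhood $Z$ in the solution set $\{Q_e=0:e\in E(\G)\}$ that is a connected real-analytic manifold.

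We want a point of $Z$ at which none of the following finitely many polynomials vanishes:
\begin{itemize}
\item[(i)] the determinants expressing that, under $x+y$ or under $x-y$, some $d+1$ vertices lie on a hyperplane or some $\binom{d+2}2$ vertices lie on a quadric;
\item[(ii)] the polynomials $Q_{uv}$ with $uv\notin E(\G)$.
\end{itemize}
A non-zero analytic function on $Z$ has a nowhere dense zero set. So it suffices to show that each such polynomial $\Phi$ is non-zero somewhere on $Z$.

The polynomial $\Phi$ involves a set $T_0$ of at most $q/2$ vertices. Starting from $T_0$, repeatedly add a vertex with at least three $\G_*$-neighbours in the current set. Each addition raises the number of edges minus the number of vertices by at least $2$. So the process stops after at most $|T_0|/2$ additions, at a closed set $T$ with $|T|\leq q$. The graph $\G[T]$ is $2$-degenerate, and it is $3$-degenerate after any one edge is added.

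Suppose that $x:T\to\R^d$ has any four points affinely independent. Then, for the edges $e$ of any $3$-degenerate graph on $T$, the linear forms $Q_e(x,\cdot)$ are independent. To see this, consider a vertex of degree between $1$ and $3$ in the support of a dependence. This applies to $x^0|_T$, because $w$ is generic, and hence to all nearby $x$. So the space
\[Y(x)=\{y:T\to\R^d:Q_e(x,y)=0\text{ for all }e\in E(\G[T])\}\]
depends continuously on $x$ near $x^0|_T$.

Take $x$ generic and close to $x^0|_T$. Then $Y(x)$ contains a point close to $y^0|_T$. Moreover, $\Phi(x,\cdot)$ is not identically zero on $Y(x)$. In case (i) this holds because $\Phi(x,0)\neq0$, and in case (ii) it follows from the independence just proved. We can therefore choose $(x,y)$ arbitrarily close to $(x^0,y^0)|_T$ with $y\in Y(x)$ and $\Phi(x,y)\neq0$. By Claim~\ref{cl:smooth} and the implicit function theorem, $(x,y)$ extends to a point of $Z$.

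Finally, take a point of $Z$ at which all the polynomials (i) and (ii) are non-zero. By~\eqref{eq:avg}, the placements $f=x+y$ and $g=x-y$ are as required. Every reconstructible set for $f$ is then a clique of $\G$, and whp $\G$ has no $K_4$. Hence $\mathsf R_d\leq3$. \qed

\section{Discussion}\label{sc:disc}

Theorem~\ref{th:all} is exactly sharp for $d=1$ and asymptotically sharp as $d\to\infty$. We expect it to be exactly sharp in every dimension.

\begin{conjecture}
If $d\geq2$ and $c<c_{2d}$, then whp $\mathsf R_d=o(n)$.
\end{conjecture}

The construction of Section~\ref{sc:high} cannot prove this as it stands, since it leaves some coordinates of every vertex unused. It would also be interesting to know whether general position alone suffices in Theorem~\ref{th:all} for the finitely many dimensions $d\geq2$ not covered by Theorem~\ref{th:high}(b).

On the line, the problem of~\cite{MNPS} asks for one subgraph that works for all placements. Our splitting argument depends on all the maps $g_U$ being equivalent to the same $f$, so it does not address this. Is the threshold in that problem strictly larger than $c_2$? Finally, the constant $\delta$ produced by our proof of Theorem~\ref{th:line}(b) tends to $0$ as $c$ decreases to $c_2$. We do not know whether the true proportion $\mathsf R_1/n$ does too, or whether it jumps, as the giant rigid component in the plane does~\cite{KMT}.

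\end{document}
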